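\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{dsfont}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\1}{\mathds{1}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Haus}{\mathcal{H}^{d-1}}
\newcommand{\GN}{\Gamma_{\rm N}}
\newcommand{\GD}{\Gamma_{\rm D}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Robin Laplacians with rough coefficients]{Spectral asymptotics for Robin Laplacians\\ with rough coefficients on Lipschitz sets}
\author{Claude}
\date{Autonomous unpublished manuscript}


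\begin{abstract}
We obtain two-term asymptotics for Riesz means of every positive order of the Robin Laplacian on a Lipschitz set, for every measurable boundary coefficient whose quadratic form is lower semibounded and closed. This includes the endpoint case $L^{d-1}$ left open by Frank and Larson. If the coefficient is also integrable, we find the leading term of the difference between the Neumann and Robin Riesz means of order at least one, and we deduce that the two-term Weyl law for the counting function holds for the Robin problem exactly when it holds for the Neumann problem. Finally, we construct a Lipschitz domain on which the formula for the difference fails for every order below one, even for constant coefficients, and we determine the optimal growth exponent in that range.
\end{abstract}

\maketitle

\section{Introduction and main results}

In \cite{FL} Frank and Larson proved two-term asymptotics for Riesz means of Robin eigenvalues on Lipschitz sets, as well as asymptotics for the difference between Neumann and Robin Riesz means. Both results require some integrability of the boundary coefficient, and the second one requires the order to be at least one. In this paper we determine which of these restrictions are needed.

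Throughout, $\Omega\subset\R^d$, $d\geq2$, is a bounded open set with Lipschitz boundary. Given a measurable function $\sigma\colon\partial\Omega\to(-\infty,+\infty]$, consider the quadratic form
$$
q_\sigma[u]:=\int_\Omega|\nabla u|^2\,dx+\int_{\partial\Omega}\sigma|u|^2\,d\Haus
$$
on its natural domain
$$
V_\sigma:=\Bigl\{u\in H^1(\Omega):\ \int_{\partial\Omega}|\sigma||u|^2\,d\Haus<\infty\Bigr\}\,,
$$
where $\infty\cdot0=0$. We call $\sigma$ \emph{admissible} if $q_\sigma$ is lower semibounded and closed in $L^2(\Omega)$, that is, if it is the form of a lower semibounded selfadjoint operator. This operator is the Robin Laplacian $-\Delta_\Omega^{(\sigma)}$. The space $V_\sigma$ is a separable Hilbert space with the norm $(\|u\|_{H^1}^2+\int_{\partial\Omega}|\sigma||u|^2)^{1/2}$. Hence, by the open mapping theorem, $\sigma$ is admissible if and only if there are $0<c_\sigma\leq1$ and $C_\sigma\geq0$ with
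\begin{equation}\label{eq:coercive}
q_\sigma[u]+C_\sigma\int_\Omega|u|^2\,dx\geq c_\sigma\Bigl(\int_\Omega|\nabla u|^2\,dx+\int_{\partial\Omega}|\sigma||u|^2\,d\Haus\Bigr)\qquad\text{for all }u\in V_\sigma\,.
\end{equation}
In particular, $-\Delta_\Omega^{(\sigma)}$ has discrete spectrum. We write $x_\pm=\max\{\pm x,0\}$. By the Sobolev and Trudinger trace inequalities, $\sigma$ is admissible if $\sigma_-\in L^{d-1}(\partial\Omega)$ and $d\geq3$, or if $\sigma_-\in L\log L(\partial\Omega)$ and $d=2$, whatever $\sigma_+$ may be. More generally, it suffices that $\sigma_-$ has form bound less than one relative to the Neumann Laplacian.

A large coefficient can force all functions in $V_\sigma$ to vanish on part of the boundary. To describe this part, choose a dense sequence $(w_j)$ in $V_\sigma$ and put
$$
\GN:=\bigcup_j\{y\in\partial\Omega:\ w_j(y)\neq0\}\,,\qquad\GD:=\partial\Omega\setminus\GN\,.
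$$
Up to null sets, $\GD$ is the largest subset of $\partial\Omega$ on which every $u\in V_\sigma$ vanishes almost everywhere. With the semiclassical constants
$$
L_{\gamma,d}^{\rm sc}:=(4\pi)^{-\frac d2}\,\frac{\Gamma(\gamma+1)}{\Gamma(\gamma+\frac d2+1)}\,,
$$
our first main result reads as follows.

\begin{theorem}\label{thm:main}
Let $\sigma$ be admissible and let $\gamma>0$. Then, as $\lambda\to\infty$,
\begin{equation}\label{eq:main}
\begin{aligned}
\Tr(-\Delta_\Omega^{(\sigma)}-\lambda)_-^\gamma&=L_{\gamma,d}^{\rm sc}|\Omega|\lambda^{\gamma+\frac d2}\\
&\quad+\frac14L_{\gamma,d-1}^{\rm sc}\bigl(\Haus(\GN)-\Haus(\GD)\bigr)\lambda^{\gamma+\frac{d-1}2}+o(\lambda^{\gamma+\frac{d-1}2})\,.
\end{aligned}
\end{equation}
\end{theorem}

Thus the second term agrees with the Neumann one if and only if $\GD$ is a null set. This is the case when $\sigma\in L^1(\partial\Omega)$, since then $1\in V_\sigma$.

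In \cite[Theorem 1]{FL} the asymptotics \eqref{eq:main} are proved for $\sigma\in L^p(\partial\Omega)$ with $p>d-1$, and the case $p=d-1$, $d\geq3$, is stated as open. Theorem \ref{thm:main} settles this case. Indeed, for $d\geq 3$ it gives the Neumann asymptotics whenever
$$
\sigma_+\in L^1(\partial\Omega)\qquad\text{and}\qquad\sigma_-\in L^{d-1}(\partial\Omega)\,.
$$
Neither exponent can be lowered. For $\sigma(x)=-|x-y|^{-a}$ with $y\in\partial\Omega$ and $a>1$ the form is unbounded from below, and there is a $\sigma\geq0$ which lies in $L^p(\partial\Omega)$ for all $p<1$ and has $\GD=\partial\Omega$. Nor can `closed' be replaced by `closable' in the definition of admissibility. The last two assertions are proved in Proposition \ref{prop:examples}.

The theorem also covers mixed Dirichlet--Neumann conditions: if $\sigma=\infty$ on a closed set $E$ and $\sigma=0$ elsewhere, then $\GD=E$. The cases $\sigma\equiv0$ and $\sigma\equiv\infty$ are due to Frank and Larson \cite{FLinv} and, for heat traces, to Brown \cite{Brown}. Our proof applies as well to coefficients of size $\sqrt\lambda$. These were treated in \cite{FG} for $\gamma=1$ and $C^1$ boundaries and in \cite{BL1,BL2} for cuboids, and an extension to more general domains is conjectured in \cite{BL2}. Theorem \ref{thm:coupled} gives this extension for $\gamma>0$ and Lipschitz sets.

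Our second main result concerns the difference
$$
D_\gamma(\lambda):=\Tr(-\Delta_\Omega^{(0)}-\lambda)_-^\gamma-\Tr(-\Delta_\Omega^{(\sigma)}-\lambda)_-^\gamma\,.
$$

\begin{theorem}\label{thm:diff}
Let $\sigma\in L^1(\partial\Omega)$ be admissible and let $\gamma\geq1$. Then, as $\lambda\to\infty$,
\begin{equation}\label{eq:diff}
D_\gamma(\lambda)=\frac{L_{\gamma,d-2}^{\rm sc}}{2\pi}\int_{\partial\Omega}\sigma\,d\Haus\ \lambda^{\gamma+\frac{d-2}2}+o(\lambda^{\gamma+\frac{d-2}2})\,.
\end{equation}
\end{theorem}

The hypotheses on $\sigma$ are just those that give a meaning to the two sides of \eqref{eq:diff}. In \cite[Theorem 2]{FL} this formula is proved when $\sigma\in L^p(\partial\Omega)$ with $p>2(d-1)$ and $\sigma_-$ is bounded; the latter condition can be replaced there by a Gaussian heat kernel bound. Our proof is a reduction to the case of bounded $\sigma$ and needs no such bound.

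We record two consequences. Let $\lambda_n(-\Delta_\Omega^{(\sigma)})$ be the $n$-th eigenvalue, counted with multiplicity. For $\gamma=0$ we interpret $\Tr(-\Delta_\Omega^{(\sigma)}-\lambda)_-^\gamma$ as the number $N_\sigma(\lambda)$ of eigenvalues less than $\lambda$.

\begin{corollary}\label{cor:gaps}
Let $\sigma\in L^1(\partial\Omega)$ be admissible. Then
$$
\lim_{N\to\infty}\frac1N\sum_{n=1}^N\bigl(\lambda_n(-\Delta_\Omega^{(\sigma)})-\lambda_n(-\Delta_\Omega^{(0)})\bigr)=\frac2{|\Omega|}\int_{\partial\Omega}\sigma\,d\Haus\,.
$$
\end{corollary}

\begin{corollary}\label{cor:counting}
Let $\sigma\in L^1(\partial\Omega)$ be admissible. Then \eqref{eq:main} with $\gamma=0$ holds for $-\Delta_\Omega^{(\sigma)}$ if and only if it holds for $-\Delta_\Omega^{(0)}$.
\end{corollary}

Corollary \ref{cor:gaps} extends results of Rudnick, Wigman and Yesha \cite{RWY} and of \cite{FL}. By Corollary \ref{cor:counting} and Ivrii's theorem \cite{Ivrii}, the two-term law for $N_\sigma$ holds for all admissible $\sigma\in L^1(\partial\Omega)$ if $\partial\Omega$ is smooth and the periodic billiard trajectories have measure zero. We do not prove \eqref{eq:main} with $\gamma=0$ for general $\Omega$. For $\sigma=0$ this is Weyl's conjecture, which is open even for smooth sets.

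In view of Theorem \ref{thm:main}, one might expect that \eqref{eq:diff} also holds for all $\gamma>0$. Our third main result shows that it does not, and that the threshold $\gamma=1$ is sharp.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item[(a)] If $\sigma\in L^1(\partial\Omega)$ is admissible and $0\leq\gamma<1$, then
$$
D_\gamma(\lambda)=O(\lambda^{\frac{d-1+\gamma}2}\ln\lambda)\qquad\text{as }\lambda\to\infty\,.
$$
\item[(b)] For every $d\geq2$ there is a bounded, connected open set $\Omega\subset\R^d$ with Lipschitz boundary such that, for every constant $\sigma>0$ and every $0\leq\gamma<1$,
$$
\limsup_{\lambda\to\infty}\lambda^{-a}D_\gamma(\lambda)=\infty\qquad\text{for all }a<\tfrac{d-1+\gamma}2\,.
$$
\end{enumerate}
\end{theorem}

Note that $\gamma+\frac{d-2}2<\frac{d-1+\gamma}2$ precisely when $\gamma<1$. So in this range even the order of magnitude in \eqref{eq:diff} is wrong for the set in (b).

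Let us comment on the proofs. In \cite{FL} the boundary term is treated as a perturbation by means of a Lieb--Thirring inequality, and this leads to the condition $p>d-1$. We instead blow up the operator at almost every boundary point. The limit is the Neumann or the Dirichlet Laplacian on a half-space, and the compactness needed to pass to traces comes from \eqref{eq:coercive} alone. The use of almost everywhere flatness of the boundary goes back to \cite{Brown}. Away from the boundary we follow \cite{FLinv} in using that the remainder in the pointwise Weyl law is integrable in the normal direction when $\gamma>0$.

The set in Theorem \ref{thm:sharp} carries many small corrugations, each of which nearly traps a wave. The underlying mechanism is that of Rayleigh--Bloch surface waves; see \cite{LM} and, for ring-shaped structures, \cite{MC}. We first write down a solution and then take the boundary to be one of its streamlines, an idea used by McIver \cite{McIver} for water waves.

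%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Two-term asymptotics}

In this section we prove Theorem \ref{thm:main}. We abbreviate $H_\sigma:=-\Delta_\Omega^{(\sigma)}$, denote its eigenvalues by $\lambda_n$ and fix an orthonormal basis of real eigenfunctions $u_n$. The norms in $L^2(\Omega)$ and $L^2(\partial\Omega)$ are $\|\cdot\|$ and $\|\cdot\|_\partial$, and $d_\Omega$ is the distance to $\partial\Omega$. Implicit constants may depend on $\Omega$, $\sigma$ and $\gamma$. We write $\lambda=k^2$ and
$$
\rho_\sigma(\lambda,x):=\sum_{\lambda_n<\lambda}u_n(x)^2\,,\qquad e_k(x):=\sum_{\lambda_n<k^2}\Bigl(1-\frac{\lambda_n}{k^2}\Bigr)^\gamma u_n(x)^2\,,
$$
so that $\Tr(H_\sigma-k^2)_-^\gamma=k^{2\gamma}\int_\Omega e_k\,dx$. We shall use the following bound for the Neumann Laplacian, which is contained in \cite[Theorem 11]{FL}:
\begin{equation}\label{eq:neumann}
\rho_0(\lambda,x)\lesssim\lambda^{\frac d2}\qquad\text{for all }x\in\overline\Omega,\ \lambda\geq1\,.
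\end{equation}

\subsection{Bounds near the boundary and in the bulk}

The eigenfunctions of $H_\sigma$ need not be bounded. Nevertheless, \eqref{eq:neumann} survives after averaging over a wavelength.

\begin{lemma}\label{lem:local}
For all $k\geq1$, $y\in\partial\Omega$ and $R>0$,
$$
\sum_{\lambda_n<k^2}\int_{\Omega\cap B_{R/k}(y)}\bigl(u_n^2+k^{-2}|\nabla u_n|^2\bigr)\,dx\lesssim e^{2R}\,.
$$
\end{lemma}

\begin{proof}
Let $\phi(x):=e^{-k|x-y|}$, so that $|\nabla\phi|=k\phi$. Multiplication by Lipschitz functions preserves $V_\sigma$. Testing the eigenvalue equation with $\phi^2u_n$ gives
$$
q_\sigma[\phi u_n]=\lambda_n\|\phi u_n\|^2+\|u_n\nabla\phi\|^2=(\lambda_n+k^2)\|\phi u_n\|^2\,.
$$
By \eqref{eq:coercive} we obtain, with $K:=(2+C_\sigma)/c_\sigma$,
\begin{equation}\label{eq:kinetic}
\|\nabla(\phi u_n)\|^2\leq Kk^2\|\phi u_n\|^2\qquad\text{if }\lambda_n<k^2\,.
\end{equation}
Let $P:=\1(H_0<2Kk^2)$. Then \eqref{eq:kinetic} implies $\|(1-P)\phi u_n\|^2\leq\frac12\|\phi u_n\|^2$. Therefore, by \eqref{eq:neumann},
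$$
\sum_{\lambda_n<k^2}\|\phi u_n\|^2\leq2\sum_n\|P\phi u_n\|^2=2\int_\Omega\phi(x)^2\rho_0(2Kk^2,x)\,dx\lesssim1\,.
$$
Using \eqref{eq:kinetic} once more, we find $\sum_{\lambda_n<k^2}\|\phi\nabla u_n\|^2\lesssim k^2$. It remains to note that $\phi\geq e^{-R}$ on $B_{R/k}(y)$.
\end{proof}

For the Dirichlet and Neumann Laplacians the next lemma is \cite[Theorem 2.1]{FLinv}. The proof is a version of the classical Fourier Tauberian argument. We include it because our operators are more general and may have negative eigenvalues.

\begin{lemma}\label{lem:bulk}
Let $\gamma\geq0$ and $\alpha:=\min\{\gamma,1\}$. If $k\geq1$ and $x\in\Omega$ satisfy $d_\Omega(x)\geq1/k$, then
$$
|e_k(x)-L_{\gamma,d}^{\rm sc}k^d|\lesssim k^d(k\,d_\Omega(x))^{-1-\alpha}+\rho_\sigma(0,x)\,.
$$
\end{lemma}

\begin{proof}
Put $r:=d_\Omega(x)$. If $F$ is an even entire function with $\hat F\in C_c^\infty(-r,r)$, then
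\begin{equation}\label{eq:propagation}
\sum_nF(\sqrt{\lambda_n})\,u_n(x)^2=(2\pi)^{-d}\int_{\R^d}F(|\xi|)\,d\xi\,.
\end{equation}
Indeed, by the Paley--Wiener theorem the inverse Fourier transform $\mathcal K$ of $F(|\xi|)$ is a radial function in $C_c^\infty(B_r(0))$. The spherical means of $u_n(x+\cdot)$ agree with those of $z\mapsto u_n(x)e^{i\sqrt{\lambda_n}z_1}$, so $\int\mathcal K(z)u_n(x+z)\,dz=F(\sqrt{\lambda_n})u_n(x)$. The eigenfunction expansion of $\mathcal K(\cdot-x)\in C_c^\infty(\Omega)$ converges in the domain of every power of $H_\sigma$, hence locally uniformly. Evaluating it at $x$ gives \eqref{eq:propagation}.

Fix $\psi$ such that $\hat\psi\in C_c^\infty(-\frac14,\frac14)$ is even, nonnegative and equal to one near the origin. Then $\psi>0$ on $[-1,1]$, $\int\psi=1$ and all higher moments of $\psi$ vanish. For $s\geq0$ apply \eqref{eq:propagation} to $F(t)=\bigl(\psi(r(t-s))^2+\psi(r(t+s))^2\bigr)^2$. This function is nonnegative on $\R\cup i\R$, and so
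\begin{equation}\label{eq:cluster}
\sum_{s^2\leq\lambda_n\leq(s+1/r)^2}u_n(x)^2\lesssim r^{-1}(s+r^{-1})^{d-1}\,.
\end{equation}

Now let $G(t):=(1-t^2/k^2)^\gamma\1(|t|<k)$ and $G_r:=G*(r\psi(r\,\cdot))$. We claim that
\begin{equation}\label{eq:mollify}
|G(t)-G_r(t)|\lesssim(kr)^{-\alpha}(1+r|t-k|)^{-d-1}\qquad\text{for }t\geq0\,.
\end{equation}
We have $|G(t)-G(t')|\lesssim(|t-t'|/k)^\alpha$, which proves \eqref{eq:mollify} if $\delta:=|t-k|\leq1/r$. We also have $|G^{(j)}(t')|\lesssim_jk^{-\alpha}\bigl||t'|-k\bigr|^{\alpha-j}$. Distinguishing the cases $|s|\leq\delta/2$ and $|s|>\delta/2$, we see that $G(t-s)$ differs from its Taylor polynomial of degree $d+1$ in $s$ by at most a constant times $k^{-\alpha}\delta^{\alpha-d-2}|s|^{d+2}$. Since the moments of $\psi$ vanish, this proves \eqref{eq:mollify} for $\delta>1/r$.

Splitting $[0,\infty)$ into intervals of length $1/r$ and using \eqref{eq:cluster}, \eqref{eq:mollify} and $kr\geq1$, we get
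$$
\sum_{\lambda_n\geq0}|G-G_r|(\sqrt{\lambda_n})\,u_n(x)^2+\int_{\R^d}|G-G_r|(|\xi|)\,d\xi\lesssim(kr)^{-\alpha}r^{-1}k^{d-1}\,.
$$
For $\lambda_n<0$ both $(1-\lambda_n/k^2)^\gamma$ and $G_r(\sqrt{\lambda_n})$ are uniformly bounded, because $\lambda_n\geq-C_\sigma$, $r\leq\operatorname{diam}\Omega$ and $\|\psi(\cdot+i\tau)\|_{L^1(\R)}$ is locally bounded in $\tau$. The lemma now follows from \eqref{eq:propagation} with $F=G_r$.
\end{proof}

Since $|\{x\in\Omega:d_\Omega(x)<t\}|\lesssim t$, Lemma \ref{lem:bulk} implies that, for $\gamma>0$ and $A\geq1$,
\begin{equation}\label{eq:tail}
\int_{\{d_\Omega\geq A/k\}}|e_k-L_{\gamma,d}^{\rm sc}k^d|\,dx\lesssim A^{-\alpha}k^{d-1}+N_\sigma(0)\,.
\end{equation}
The set $\{d_\Omega<1/k\}$ can be covered by $O(k^{d-1})$ balls of radius $2/k$ centered on $\partial\Omega$. Hence for $\gamma=0$ the two lemmas give
\begin{equation}\label{eq:courant}
N_\sigma(\lambda)=L_{0,d}^{\rm sc}|\Omega|\lambda^{\frac d2}+O(\lambda^{\frac{d-1}2}\ln\lambda)\qquad\text{as }\lambda\to\infty\,.
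\end{equation}

\subsection{Blow-up at the boundary}

For the rest of this section $\gamma>0$. By a \emph{chart} we mean an open set $O$ such that, after a rotation, $\Omega\cap O=\{(x',x_d)\in O:x_d>f(x')\}$ with a Lipschitz function $f\colon\R^{d-1}\to\R$. We call a point $y=(y',f(y'))\in\partial\Omega\cap O$ \emph{good} if $y'$ is a Lebesgue point of $\nabla f$ and one of the following holds.
\begin{enumerate}
\item[(D)] $y$ belongs to $\GD$ and is a point of density of $\GD$ in $\partial\Omega$.
\item[(N)] $y$ belongs to $\GN$ and there is a real $w\in V_\sigma$ such that $y$ is a point of density of $\{w=1\}$ in $\partial\Omega$ and, as $r\to0$,
$$
\int_{\Omega\cap B_r(y)}|\nabla w|^2\,dx+\int_{\partial\Omega\cap B_r(y)}|\sigma|w^2\,d\Haus=O(r^{d-1})\,.
$$
\end{enumerate}
Almost every point of $\partial\Omega\cap O$ is good. Indeed, the countably many functions $w=\min\{m|w_j|,1\}$, $j,m\in\N$, belong to $V_\sigma$, and the sets $\{w=1\}$ cover $\GN$. Moreover, any finite Borel measure $\nu$ on $\R^d$ satisfies $\limsup_{r\to0}r^{1-d}\nu(B_r(y))<\infty$ for $\Haus$-a.e.\ $y$; see \cite[Theorem 2.56]{AFP}.

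We introduce the notation
$$
\Phi_{y,k}(x):=\bigl(y'+x'/k,\ f(y'+x'/k)+x_d/k\bigr)\,,\qquad J(y'):=\sqrt{1+|\nabla f(y')|^2}\,,
$$
and
$$
b(t):=(2\pi)^{-d}\int_{\R^d}(1-|\xi|^2)_+^\gamma e^{2it\xi_d}\,d\xi=\frac{L_{\gamma,d-1}^{\rm sc}}{2\pi}\int_{-1}^1(1-s^2)^{\gamma+\frac{d-1}2}e^{2its}\,ds\,.
$$
The function $b$ is even and is $O(|t|^{-\gamma-\frac{d+1}2})$ at infinity. By Fourier inversion,
\begin{equation}\label{eq:intb}
\int_0^\infty b(t)\,dt=\frac14L_{\gamma,d-1}^{\rm sc}\,.
\end{equation}
By reflection, the kernel of $(1+\Delta)_+^\gamma$ on a half-space has the diagonal value $L_{\gamma,d}^{\rm sc}\pm b(t)$ at distance $t$ from the boundary, with $+$ for Neumann and $-$ for Dirichlet conditions.

\begin{proposition}\label{prop:blowup}
Let $y$ be good and let $Z=(-R,R)^{d-1}\times(0,R)$ with $R>0$. Then, as $k\to\infty$,
$$
k^{-d}e_k(\Phi_{y,k}(x))\to L_{\gamma,d}^{\rm sc}\pm b(x_d/J(y'))\qquad\text{in }L^1(Z)\,,
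$$
with $+$ in case {\rm(N)} and $-$ in case {\rm(D)}.
\end{proposition}

\begin{proof}
The map $\Phi_k:=\Phi_{y,k}$ is a bi-Lipschitz map of $\R^d$ with Jacobian $k^{-d}$. In any given ball the set $\Omega_k:=\Phi_k^{-1}(\Omega)$ coincides with $\R^d_+=\{x_d>0\}$ for large $k$. Let $U_ku:=k^{-d/2}u\circ\Phi_k$, which is unitary from $L^2(\Omega)$ to $L^2(\Omega_k)$. The operator $S_k:=k^{-2}U_kH_\sigma U_k^*$ has the quadratic form
$$
\int_{\Omega_k}|\nabla_kv|^2\,dx+k^{-2}\int_{\partial\Omega}\sigma|U_k^*v|^2\,d\Haus\,,\qquad\nabla_kv:=(\nabla'v-a_k\partial_dv,\ \partial_dv)\,,
$$
where $a_k(x'):=\nabla f(y'+x'/k)$. The functions $a_k$ are uniformly bounded and converge in $L^1_{\rm loc}$ to the constant $a_\infty:=\nabla f(y')$. Let $S_\infty$ be the operator in $L^2(\R^d_+)$ with form $\int|\nabla_\infty v|^2\,dx$ and form domain $H^1(\R^d_+)$ in case (N) and $H^1_0(\R^d_+)$ in case (D). A volume preserving shear transforms $S_\infty$ into the Neumann or Dirichlet Laplacian on $\{x_d>a_\infty\cdot x'\}$. Hence the diagonal of the kernel of $(1-S_\infty)_+^\gamma$ is the claimed limit.

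\emph{Step 1. Convergence of resolvents.} We regard $G_k:=(S_k+1)^{-1}$ and $G_\infty:=(S_\infty+1)^{-1}$ as operators in $L^2(\R^d)$, extended by zero. For $k^2\geq2C_\sigma$ we have $0\leq G_k\leq2$. We claim that, along any sequence $k\to\infty$,
\begin{equation}\label{eq:weak}
g_k\rightharpoonup g\ \text{ in }L^2(\R^d)\qquad\text{implies}\qquad G_kg_k\rightharpoonup G_\infty g\ \text{ in }L^2(\R^d)\,.
\end{equation}
Let $v_k:=G_kg_k$. For all real $\zeta_k\in U_kV_\sigma$ we have
\begin{equation}\label{eq:weakeq}
\int_{\Omega_k}(\nabla_kv_k\cdot\nabla_k\zeta_k+v_k\zeta_k)\,dx+k^{-2}\int_{\partial\Omega}\sigma\,(U_k^*v_k)(U_k^*\zeta_k)\,d\Haus=\int_{\Omega_k}g_k\zeta_k\,dx\,,
\end{equation}
and \eqref{eq:coercive} gives
\begin{equation}\label{eq:apriori}
\|v_k\|_{H^1(\Omega_k)}^2+k^{-2}\int_{\partial\Omega}|\sigma||U_k^*v_k|^2\,d\Haus\lesssim1\,.
\end{equation}
Suppose that $v_k\rightharpoonup v$ in $L^2(\R^d)$ along a subsequence. We have to show that $v=G_\infty g$. Clearly $v$ vanishes outside $\R^d_+$. By \eqref{eq:apriori}, $v\in H^1(\R^d_+)$ and $v_k\rightharpoonup v$ in $H^1$ of every box of the form $Z$. In particular, the traces converge strongly in $L^2_{\rm loc}(\R^{d-1})$.

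In case (D) the trace of $v_k$ vanishes on $\Phi_k^{-1}(\GD)$, and the complement of this set in any bounded part of $\R^{d-1}$ has measure tending to zero. Thus $v\in H^1_0(\R^d_+)$. Taking $\zeta_k=\zeta\in C_c^\infty(\R^d_+)$ in \eqref{eq:weakeq} and passing to the limit, we obtain
\begin{equation}\label{eq:limiteq}
\int_{\R^d_+}(\nabla_\infty v\cdot\nabla_\infty\zeta+v\zeta)\,dx=\int_{\R^d_+}g\zeta\,dx\,,
\end{equation}
that is, $v=G_\infty g$.

In case (N) we have $\int_Z|\nabla(w\circ\Phi_k)|^2\,dx=k^{d-2}O(k^{1-d})\to0$ for every box $Z$. For large $k$ the trace of $w\circ\Phi_k$ equals one on at least half of the base of $Z$. By Poincar\'e's inequality, $w\circ\Phi_k\to1$ in $H^1(Z)$. Given a real $\zeta\in C_c^\infty(\R^d)$, let $\zeta_k:=\zeta\,(w\circ\Phi_k)\in U_kV_\sigma$. Then $\zeta_k\to\zeta$ in $H^1(\R^d_+)$ and, with $C$ depending on $\zeta$,
$$
k^{-2}\int_{\partial\Omega}|\sigma||U_k^*\zeta_k|^2\,d\Haus\leq Ck^{d-2}\int_{\partial\Omega\cap B_{C/k}(y)}|\sigma|w^2\,d\Haus\to0\,.
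$$
By \eqref{eq:apriori} and the Schwarz inequality, the boundary term in \eqref{eq:weakeq} tends to zero. Hence \eqref{eq:limiteq} holds for all $\zeta\in C_c^\infty(\R^d)$, and again $v=G_\infty g$. This proves \eqref{eq:weak}.

Applying \eqref{eq:weak} twice, we get $G_kg\rightharpoonup G_\infty g$ and $G_k^2g\rightharpoonup G_\infty^2g$ for every $g$. So the norms of $G_kg$ converge to that of $G_\infty g$, and $G_k\to G_\infty$ strongly. The function $s\mapsto(2-1/s)_+^\gamma$ extends continuously to $[0,2]$ with value zero at $s=0$. Consequently $(1-S_k)_+^\gamma\to(1-S_\infty)_+^\gamma$ strongly, both operators being extended by zero.

\emph{Step 2. Convergence in trace norm.} The nonnegative operators $T_k:=\1_Z(1-S_k)_+^\gamma\1_Z$ in $L^2(Z)$ converge strongly to $T_\infty$. Let $-\Delta_Z$ be the Neumann Laplacian on $Z$. Since $(1-S_k)_+^\gamma\leq2^\gamma\1(S_k<1)$ for large $k$, Lemma \ref{lem:local} gives
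$$
\Tr\,(1-\Delta_Z)^{1/2}T_k(1-\Delta_Z)^{1/2}\lesssim_R1\,.
$$
For the finite rank projection $Q:=\1(-\Delta_Z<M)$ it follows that $\Tr T_k\lesssim_R1$ and $\Tr(1-Q)T_k(1-Q)\lesssim_RM^{-1}$. By Fatou's lemma the same bounds hold for $T_\infty$. The Schwarz inequality for Hilbert--Schmidt operators shows that the trace norm of $T_k-QT_kQ$ is $O(M^{-1/2})$, uniformly in large $k\leq\infty$. For fixed $M$ we have $QT_kQ\to QT_\infty Q$ in trace norm. Hence $T_k\to T_\infty$ in trace norm, and this implies that the diagonals of the kernels converge in $L^1(Z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By a partition of unity it suffices to show that
\begin{equation}\label{eq:localized}
\lim_{k\to\infty}k^{1-d}\int_\Omega\chi\,(e_k-L_{\gamma,d}^{\rm sc}k^d)\,dx=\frac14L_{\gamma,d-1}^{\rm sc}\Bigl(\int_{\GN}\chi\,d\Haus-\int_{\GD}\chi\,d\Haus\Bigr)
\end{equation}
when $\chi$ is continuous with compact support either in $\Omega$ or in a chart $O$. In the first case this follows from \eqref{eq:tail}.

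In the second case we have $x_d-f(x')\lesssim d_\Omega(x)$ on $\Omega\cap\supp\chi$. By \eqref{eq:tail}, for large $A$ the region $\{x_d-f(x')\geq A/k\}$ contributes $O(A^{-\alpha}+k^{1-d})$ to the left side of \eqref{eq:localized}. By Fubini's theorem, the contribution of the remaining region equals
$$
\int_{\R^{d-1}}\biggl(\int_{(0,1)^{d-1}\times(0,A)}\bigl(\chi\,(k^{-d}e_k-L_{\gamma,d}^{\rm sc})\bigr)(\Phi_{y,k}(x))\,dx\biggr)dy'\,,\qquad y=(y',f(y'))\,.
$$
For fixed $A$ and large $k$ the inner integral vanishes unless $y$ lies in a fixed compact subset of $\partial\Omega\cap O$, and by Lemma \ref{lem:local} it is bounded uniformly in $y$ and $k$. By Proposition \ref{prop:blowup} and dominated convergence the expression tends to
$$
\int_{\R^{d-1}}\chi(y)\,(\1_{\GN}-\1_{\GD})(y)\biggl(\int_0^{A/J(y')}b(t)\,dt\biggr)J(y')\,dy'\,.
$$
Since $J(y')\,dy'$ is the surface measure, \eqref{eq:localized} follows from \eqref{eq:intb} by letting $A\to\infty$.
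\end{proof}

\subsection{Energy dependent coefficients}

Let $\ell_\gamma(0):=1$ and
$$
\ell_\gamma(\beta):=\frac4\pi\int_0^1(1-s^2)^{\gamma+\frac{d-1}2}\frac{\beta}{\beta^2+s^2}\,ds-1\qquad\text{for }\beta>0\,.
$$

\begin{theorem}\label{thm:coupled}
Let $\sigma$ be admissible, let $0\leq\beta\in L^\infty(\partial\Omega)$ and let $\gamma>0$. Then \eqref{eq:main} holds with $\sigma+\sqrt\lambda\,\beta$ in place of $\sigma$ on the left side and with $\int_{\GN}\ell_\gamma(\beta(y))\,d\Haus(y)$ in place of $\Haus(\GN)$ on the right side.
\end{theorem}

\begin{proof}
The form domain is still $V_\sigma$, and \eqref{eq:coercive} remains true if $q_\sigma$ is replaced by the larger form $q_{\sigma+k\beta}$. So Lemmas \ref{lem:local} and \ref{lem:bulk} and the bounds \eqref{eq:tail} and \eqref{eq:apriori} hold for $H_{\sigma+k\beta}$ with constants independent of $k$. We now require good points to be Lebesgue points of $\beta$ as well. In case (D) nothing changes. In case (N), equation \eqref{eq:weakeq} contains the additional term
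$$
\int_{\R^{d-1}}(\beta\circ\Phi_k)\sqrt{1+|a_k|^2}\,v_k\zeta_k\,dx'\to\beta(y)J(y')\int_{\R^{d-1}}v\zeta\,dx'\,.
$$
Thus $S_\infty$ corresponds to the Robin Laplacian on a half-space with constant coefficient $\beta=\beta(y)$. Its reflection coefficient is $\frac{\xi_d-i\beta}{\xi_d+i\beta}$, which for $\beta>0$ equals $1-4\beta\int_0^\infty e^{2is\xi_d-2\beta s}\,ds$. Hence $b(t)$ has to be replaced by the integrable function $b(t)-4\beta\int_0^\infty e^{-2\beta s}b(t+s)\,ds$. Its integral over $(0,\infty)$ is
$$
\int_0^\infty(2e^{-2\beta t}-1)\,b(t)\,dt=\frac14L_{\gamma,d-1}^{\rm sc}\,\ell_\gamma(\beta)\,.
$$
With this in place of \eqref{eq:intb}, the rest of the proof is unchanged.
\end{proof}

\subsection{Two examples}

\begin{proposition}\label{prop:examples}
\begin{enumerate}
\item[(a)] There is a $\sigma\geq0$ with $\sigma\in L^p(\partial\Omega)$ for all $0<p<1$ such that $V_\sigma=H^1_0(\Omega)$.
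\item[(b)] If $\Omega$ is the unit ball, there is a $\sigma$, continuous except at one point, such that $q_\sigma$ is nonnegative and closable, but the operator associated with its closure has nonempty essential spectrum.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The set of traces $\{|u|^2:\|u\|_{H^1}\leq1\}$ is relatively compact in $L^1(\partial\Omega)$, and each constant $2^{-j}$ is a weak-$*$ limit of characteristic functions. So there are sets $E_j\subset\partial\Omega$ with
$$
\Bigl|2^j\int_{E_j}|u|^2\,d\Haus-\|u\|_\partial^2\Bigr|\leq j^{-1}\|u\|_{H^1}^2\qquad\text{for all }u\in H^1(\Omega)\,.
$$
Taking $u=1$ gives $\Haus(E_j)\lesssim2^{-j}$. Hence $\sigma:=\sum_j2^j\1_{E_j}$ lies in $L^p$ for $p<1$. If $u\in V_\sigma$, then $2^j\int_{E_j}|u|^2\to0$, and therefore $\|u\|_\partial=0$.

(b) Let $B_j=B_{2r_j}(z_j)$ be disjoint balls with centers on $\partial\Omega$ that shrink to a point $z_\infty$. Choose real $\theta_j\in C_c^\infty(B_j)$ with $\theta_j=1$ on $B_{r_j}(z_j)$. With the Poisson kernel $P(x,z)=(1-|x|^2)|x-z|^{-d}$ put
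$$
w(x):=1+\sum_jc_jP(t_jx,z_j)\,.
$$
Here $c_j>0$ is so small that the $j$-th term has $C^2$ norm at most $2^{-j}$ on $\overline\Omega\setminus B_{r_j}(z_j)$ for every choice of $t_j\in[\frac12,1)$. Since $P(\cdot,z_j)$ is not square integrable near $z_j$, we can take $t_j$ so close to one that $\|\theta_jw\|^2\geq4\|\nabla\theta_j\|^2$. The function $w$ is positive and harmonic. Let $\sigma:=-\partial_\nu w/w$, where $\nu$ is the outer normal. An integration by parts gives
$$
q_\sigma[u]=\int_\Omega|\nabla u-u\,w^{-1}\nabla w|^2\,dx
$$
if $u\in H^1(\Omega)$ vanishes near $z_\infty$. Such functions are dense in $V_\sigma$, by truncation and since points have zero capacity. So the identity holds on $V_\sigma$, and $q_\sigma$ is nonnegative and closable. The functions $\theta_jw$ have disjoint supports. Since $w\leq2$ on $\supp\nabla\theta_j$, they satisfy $q_\sigma[\theta_jw]=\|w\nabla\theta_j\|^2\leq\|\theta_jw\|^2$. Hence there is essential spectrum in $[0,1]$.
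\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Comparison with the Neumann Laplacian}

In this section we prove Theorem \ref{thm:diff} and its corollaries. Besides \eqref{eq:neumann}, we use two results of Frank and Larson \cite[Theorems 2 and 11]{FL}. The first is that \eqref{eq:diff} holds for $\gamma=1$ and $\sigma\in L^\infty(\partial\Omega)$. The second is that
\begin{equation}\label{eq:density}
\lim_{\lambda\to\infty}\lambda^{-\frac d2}\rho_0(\lambda,y)=2L_{0,d}^{\rm sc}\qquad\text{for }\Haus\text{-a.e. }y\in\partial\Omega\,.
\end{equation}
Note that $2L_{0,d}^{\rm sc}=L_{1,d-2}^{\rm sc}/(2\pi)$. We also recall the trace inequality
\begin{equation}\label{eq:trace}
\|v\|_\partial^2\lesssim k^{-1}\bigl(\|\nabla v\|^2+k^2\|v\|^2\bigr)\qquad\text{for all }v\in H^1(\Omega),\ k\geq1\,.
\end{equation}

\subsection{Riesz means of order at least one}

\begin{proof}[Proof of Theorem \ref{thm:diff}]
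For $\gamma>1$ we have $D_\gamma(\lambda)=\gamma(\gamma-1)\int_{-\infty}^\lambda(\lambda-\mu)^{\gamma-2}D_1(\mu)\,d\mu$, so it suffices to consider $\gamma=1$.

The Neumann eigenfunctions are bounded, so they belong to $V_\sigma$. We use those with eigenvalue less than $\lambda$ as trial functions in the variational principle for sums of eigenvalues and find
$$
\Tr(H_\sigma-\lambda)_-\geq\Tr(H_0-\lambda)_--\int_{\partial\Omega}\sigma(y)\rho_0(\lambda,y)\,d\Haus(y)\,.
$$
By \eqref{eq:neumann}, \eqref{eq:density} and dominated convergence,
$$
\limsup_{\lambda\to\infty}\lambda^{-\frac d2}D_1(\lambda)\leq2L_{0,d}^{\rm sc}\int_{\partial\Omega}\sigma\,d\Haus\,.
$$

For the opposite bound fix $\epsilon,M>0$ and write $\sigma=\sigma_1+\sigma_2$ with $\sigma_1:=\sigma\1(|\sigma|\leq M)$. Let $\lambda\geq1$, $K:=2(C_\sigma+1)/c_\sigma$ and $P:=\1(H_0<K\lambda)$. We decompose $u\in V_\sigma$ as $u=v+w$ with $v:=Pu$. Both $v$ and $w$ belong to $V_\sigma$, and
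$$
q_\sigma[u]-\lambda\|u\|^2=\bigl(q_\sigma[v]-\lambda\|v\|^2\bigr)+\bigl(q_\sigma[w]-\lambda\|w\|^2\bigr)+2\re\int_{\partial\Omega}\sigma v\overline w\,d\Haus\,.
$$
Since $\|\nabla w\|^2\geq K\lambda\|w\|^2$, we obtain from \eqref{eq:coercive} and \eqref{eq:trace} that
$$
q_\sigma[w]-\lambda\|w\|^2\geq\frac{c_\sigma}2\|\nabla w\|^2+c_\sigma\int_{\partial\Omega}|\sigma||w|^2\,d\Haus\qquad\text{and}\qquad\|w\|_\partial^2\lesssim\lambda^{-\frac12}\|\nabla w\|^2\,.
$$
In the cross term we estimate
$$
2|\sigma vw|\leq\bigl(\epsilon+c_\sigma^{-1}|\sigma_2|\bigr)|v|^2+\bigl(\epsilon^{-1}M^2+c_\sigma|\sigma|\bigr)|w|^2\,.
$$
If $\lambda$ is large enough, depending on $\epsilon$ and $M$, the terms involving $w$ therefore have a nonnegative sum. With $\eta:=\epsilon+(1+c_\sigma^{-1})|\sigma_2|$ we arrive at
$$
q_\sigma[u]-\lambda\|u\|^2\geq\bigl(q_{\sigma_1}[Pu]-\lambda\|Pu\|^2\bigr)-\int_{\partial\Omega}\eta|Pu|^2\,d\Haus\,.
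$$
In other words, $H_\sigma-\lambda\geq X-Y$, where $X$ and $Y\geq0$ are the finite rank operators defined by the two terms on the right side. By the variational principle,
$$
\Tr(H_\sigma-\lambda)_-\leq\Tr X_-+\Tr Y\leq\Tr(H_{\sigma_1}-\lambda)_-+\int_{\partial\Omega}\eta(y)\rho_0(K\lambda,y)\,d\Haus(y)\,.
$$
We use \eqref{eq:diff} for the bounded function $\sigma_1$, together with \eqref{eq:neumann}, and get
$$
\liminf_{\lambda\to\infty}\lambda^{-\frac d2}D_1(\lambda)\geq2L_{0,d}^{\rm sc}\int_{\partial\Omega}\sigma_1\,d\Haus-C\int_{\partial\Omega}\eta\,d\Haus
$$
with $C$ independent of $\epsilon$ and $M$. Letting $\epsilon\to0$ and $M\to\infty$ completes the proof.
\end{proof}

\subsection{Gaps and counting functions}

\begin{proof}[Proof of Corollary \ref{cor:gaps}]
According to \cite[Lemma 14]{FL}, if $(a_n)$ and $(b_n)$ are nondecreasing sequences with $a_n\sim Cn^{2/d}$, $C>0$, and
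$$
\sum_n(a_n-\lambda)_--\sum_n(b_n-\lambda)_-=D\lambda^{\frac d2}+o(\lambda^{\frac d2})\,,
$$
then $N^{-1}\sum_{n\leq N}(b_n-a_n)\to C^{d/2}D$. We apply this to the Neumann and Robin eigenvalues. By Weyl's law $C^{d/2}=(L_{0,d}^{\rm sc}|\Omega|)^{-1}$, and by Theorem \ref{thm:diff} $D=2L_{0,d}^{\rm sc}\int_{\partial\Omega}\sigma\,d\Haus$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:counting}]
Fix $0<\delta<1$ and let $h:=\delta\sqrt\lambda$. By Theorem \ref{thm:diff},
$$
\frac1h\int_\lambda^{\lambda\pm h}(N_0(\mu)-N_\sigma(\mu))\,d\mu=\frac{D_1(\lambda\pm h)-D_1(\lambda)}h=o(\lambda^{\frac{d-1}2})\,.
$$
Since counting functions are nondecreasing, this implies
$$
N_0(\lambda-h)-o(\lambda^{\frac{d-1}2})\leq N_\sigma(\lambda)\leq N_0(\lambda+h)+o(\lambda^{\frac{d-1}2})\,,
$$
as well as the same inequalities with $N_0$ and $N_\sigma$ interchanged. Replacing $\lambda$ by $\lambda\pm h$ changes the two main terms in \eqref{eq:main} with $\gamma=0$ by $O(\delta\lambda^{\frac{d-1}2})$. As $\delta$ is arbitrary, the assertion follows.
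\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Differences of Riesz means of order less than one}

This section is devoted to Theorem \ref{thm:sharp}. Both parts rely on the formula
\begin{equation}\label{eq:AL}
D_\gamma(\lambda)=\gamma\int_{-\infty}^\lambda(\lambda-\mu)^{\gamma-1}D_0(\mu)\,d\mu\,,\qquad\gamma>0\,.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(a)]
Let $\lambda\geq2$. By \eqref{eq:courant} and Theorem \ref{thm:diff} we have $|D_0(\mu)|\lesssim\lambda^{\frac{d-1}2}\ln\lambda$ and $|D_1(\mu)|\lesssim\lambda^{\frac d2}$ for all $\mu\leq\lambda$. The first bound settles the case $\gamma=0$. For $0<\gamma<1$ it shows that the range $\mu>\lambda-\sqrt\lambda$ contributes $O(\lambda^{\frac{d-1+\gamma}2}\ln\lambda)$ to \eqref{eq:AL}. In the remaining range we integrate by parts, using $D_1'=D_0$, and obtain a contribution $O(\lambda^{\frac{\gamma-1}2}\lambda^{\frac d2})$.
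\end{proof}

The construction for part (b) has three steps. We start from a periodic solution of the Helmholtz equation in the plane with a gradient line that is a graph and persists under perturbations. We then localize this solution, which yields a very accurate Neumann quasimode above a compactly supported Lipschitz graph. Finally, we put many small copies of such graphs on one face of a cube.

\subsection{A periodic surface wave}

Let $\kappa:=\sqrt{8/99}$ and $\omega:=\sqrt{91/99}$, so that $\omega^2=1-\kappa^2=9-100\kappa^2$. The function
$$
U(t,z):=e^{-\kappa z}\cos t-\tfrac1{10}e^{-10\kappa z}\cos3t
$$
satisfies $-\Delta U=\omega^2U$ and $U(\pi\pm t,z)=-U(t,z)$.

\begin{lemma}\label{lem:line}
There are $\epsilon_0>0$, $0<t_0<\frac13$ and $\Lambda\geq Y\geq1$ with the following property. Let $Q:=[-1,\pi+1]\times[-1,Y]$ and let $W$ be a real function with $\|W-U\|_{C^2(Q)}\leq\epsilon_0$. Then $W$ has exactly one critical point in each of the discs of radius $3t_0$ around $(0,0)$ and $(\pi,0)$. These two points are joined within $Q$ by the graph of a $\Lambda$-Lipschitz function $z=g(t)$ along which $\partial_zW=g'\,\partial_tW$.
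\end{lemma}

\begin{proof}
We compute
\begin{align*}
\partial_tU&=-e^{-\kappa z}\sin t\,\bigl(1-\tfrac3{10}e^{-9\kappa z}(3-4\sin^2t)\bigr)\,,\\
\partial_zU&=-\kappa e^{-\kappa z}\cos t\,\bigl(1-e^{-9\kappa z}(1-4\sin^2t)\bigr)\,.
\end{align*}
The origin is a critical point with Hessian $D^2U(0)=\operatorname{diag}(-\frac1{10},-\frac8{11})$. Fix $t_0$ so small that $\|D^2U-D^2U(0)\|\leq\frac1{200}$ in the disc of radius $3t_0$ around the origin.

For $z\geq0$ and $0<t<\pi$ we have $\partial_tU\leq-\frac1{10}e^{-\kappa z}\sin t<0$. If in addition $t<\frac\pi2$, then $0<\partial_zU/\partial_tU\leq40\kappa\cot t$. Hence the solution of
$$
g_0'(t)=(\partial_zU/\partial_tU)(t,g_0(t))\,,\qquad g_0(t_0)=0\,,
$$
exists and is nonnegative on $[t_0,\frac\pi2]$. By symmetry it extends to $[t_0,\pi-t_0]$, with $g_0(\pi-t)=g_0(t)$. Let $Y:=1+\max g_0$. If $\epsilon_0$ is small, the solution $g$ of the same initial value problem with $W$ in place of $U$ exists on $[t_0,\pi-t_0]$ and is close to $g_0$ in $C^1$. Its graph begins at $(t_0,0)$ and ends close to $(\pi-t_0,0)$. It remains to continue it at both ends.

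For small $\epsilon_0$ we have $\|D^2W-D^2U(0)\|\leq\frac1{100}$ in the disc around the origin. So $W$ is strictly concave there and has a unique critical point $p$, which tends to the origin as $\epsilon_0\to0$. Consider an integral curve of $\nabla W$ that starts near $(t_0,0)$ and write it as $p+(\xi,\zeta)$. As long as it stays in the disc,
$$
\dot\xi=-\tfrac1{10}\xi+E_1\,,\qquad\dot\zeta=-\tfrac8{11}\zeta+E_2\,,\qquad|(E_1,E_2)|\leq\tfrac1{100}|(\xi,\zeta)|\,.
$$
Thus $|(\xi,\zeta)|$ decreases exponentially, so the curve remains in the disc and converges to $p$. It starts in the cone $\{|\zeta|<\xi\}$, and it cannot leave this cone, because for $|\zeta|=\xi>0$ the derivative of $\xi-|\zeta|$ is at least $(\frac8{11}-\frac1{10}-\frac1{25})\xi>0$. In the cone we have $\dot\xi\leq-\frac2{25}\xi$ and $|\dot\zeta|\leq\xi$. Hence the curve is a graph over the $t$-axis with slope at most $\frac{25}2$ in absolute value. This continues $g$ to the left. The same argument, applied to $-W(\pi-t,z)$, continues it to the right.
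\end{proof}

\subsection{Quasimodes above a Lipschitz graph}

It is essential in the next proposition that the constant $\Lambda$, taken from Lemma \ref{lem:line}, does not depend on $N$.

\begin{proposition}\label{prop:quasimode}
Let $N\geq d$ be an integer. For all sufficiently large $R$ there is a $\Lambda$-Lipschitz function $f\colon\R^{d-1}\to[-\Lambda,\Lambda]$, supported in $\{|x'|<2R\}$, with the following property. On
$$
\Pi:=\{x\in\R^d:\ |x'|<2R,\ f(x')<x_d<R\}
$$
there is a real $\phi\in H^1(\Pi)$, vanishing for $|x'|\geq\frac32R$ and for $x_d\geq\frac12R$, such that
$$
\int_\Pi\phi^2\,dx=1\,,\qquad R^{-1}\leq\int_{\partial\Pi}\phi^2\,d\Haus\leq R
$$
and
$$
\Bigl|\int_\Pi(\nabla\phi\cdot\nabla v-\omega^2\phi v)\,dx\Bigr|\leq R^{-N}\|v\|_{H^1(\Pi)}\qquad\text{for all }v\in H^1(\Pi)\,.
$$
\end{proposition}

\begin{proof}
We write $r=|x'|$ and $z=x_d$. In this proof the implicit constants depend only on $d$ and $N$.

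\emph{Step 1. A localized exact solution.} Let $H^{(1)}_\nu$ be the Hankel function of order $\nu=\frac{d-3}2$. By its asymptotic expansion, a suitable multiple of $r^{-\nu}H_\nu^{(1)}(r)$ has the form $r^{-\frac{d-2}2}e^{ir}m(r)$ with
$$
\partial_r^j(m(r)-1)=O(r^{-1-j})\qquad\text{as }r\to\infty,\ \text{for all }j\geq0\,.
$$
For every $\xi>\omega$ the function $r^{-\frac{d-2}2}e^{i\xi r}m(\xi r)e^{-z\sqrt{\xi^2-\omega^2}}$ solves $-\Delta u=\omega^2u$ in $\{x\in\R^d:x'\neq0\}$. We superpose such solutions with $\xi$ close to $1$ and $3$. Fix $\chi\in C_c^\infty(\omega-1,1-\omega)$ with $\chi(0)=1$, let $0<\epsilon\leq1$, and put
$$
A(t):=(1+\epsilon^2t^2)^{-N}\,,\qquad p_a(\eta,r,z):=\chi(\eta)\,m((a+\eta)r)\,e^{-z\sqrt{(a+\eta)^2-\omega^2}}
$$
for $a\in\{1,3\}$. Define $u:=\re(u^{(1)}-\frac1{10}u^{(3)})$, where
$$
u^{(a)}(r,z):=\Bigl(\frac Rr\Bigr)^{\frac{d-2}2}\frac1{2\pi}\int_\R\hat A(\eta)\,e^{i(a+\eta)(r-R)}p_a(\eta,r,z)\,d\eta\,.
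$$
As a function of $x$, it solves $-\Delta u=\omega^2u$ for $x'\neq0$. If $\mathcal K_a(s,r,z)$ denotes the inverse Fourier transform of $p_a$ with respect to $\eta$, then
$$
u^{(a)}(r,z)=\Bigl(\frac Rr\Bigr)^{\frac{d-2}2}e^{ia(r-R)}\int_\R\mathcal K_a(s,r,z)A(r-R-s)\,ds
$$
and $\int_\R\mathcal K_a\,ds=m(ar)e^{-z\sqrt{a^2-\omega^2}}$. On $\supp\chi$ the square root in $p_a$ is smooth and bounded away from zero. Integrating by parts in $\eta$, we find a $\kappa'>0$ such that $\mathcal K_a$ and its derivatives in $(r,z)$ of order at most two are $O(e^{-\kappa'z}(1+|s|)^{-2N-3})$, uniformly for $r\geq1$ and $z\geq-1$. Moreover, $|A'|+|A''|\lesssim\epsilon A$ and $A(t-s)\lesssim(1+|s|)^{2N}A(t)$, so that
$$
|A(t-s)-A(t)|+|A'(t-s)|+|A''(t-s)|\lesssim\epsilon(1+|s|)^{2N+1}A(t)\,.
$$
Let $B(r):=(R/r)^{\frac{d-2}2}A(r-R)$. The preceding bounds show that, for $r\geq R/4\geq1$, $z\geq-1$ and $i+j\leq2$,
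\begin{equation}\label{eq:envelope}
\bigl|\partial_r^i\partial_z^ju(r,z)-B(r)(\partial_t^i\partial_z^jU)(r-R,z)\bigr|\lesssim(\epsilon+R^{-1})B(r)e^{-\kappa'z}\,.
\end{equation}
In the same range $|B'|\lesssim(\epsilon+R^{-1})B$.

\emph{Step 2. The boundary.} For integers $n$ with $|n|\pi\leq\frac23R$ let
$$
W_n(t,z):=(-1)^n\,\frac{u(R+n\pi+t,z)}{B(R+n\pi)}\,.
$$
By \eqref{eq:envelope}, $\|W_n-U\|_{C^2(Q)}\lesssim\epsilon+R^{-1}$. We fix a small $\epsilon$, depending only on $d$ and $N$, such that Lemma \ref{lem:line} applies to all $W_n$ when $R$ is large. After translating back, consecutive graphs have a common endpoint, namely the unique critical point of $u$ within distance $3t_0$ of $(R+n\pi,0)$. Joining them, we obtain a $\Lambda$-Lipschitz function $g\colon[\frac12R,\frac32R]\to[-1,Y]$ along whose graph $\partial_zu=g'\partial_ru$ almost everywhere. For large $R$ we can extend $g$ to a $\Lambda$-Lipschitz function with values in $[-1,Y]$ and support in $[\frac14R,\frac74R]$. Let $f(x'):=g(|x'|)$. Then the normal derivative of $u$ vanishes almost everywhere on the part of the graph of $f$ where $\frac12R<r<\frac32R$.

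\emph{Step 3. The cut-off.} Let $\theta_0\in C_c^\infty(-\frac12,\frac12)$ be real and equal to one on $[-\frac14,\frac14]$, and let $\theta:=\theta_0((r-R)/R)\,\theta_0(z/R)$. By Green's formula and Step 2, $\int_\Pi(\nabla u\cdot\nabla(\theta v)-\omega^2u\theta v)\,dx=0$ for all $v\in H^1(\Pi)$. By \eqref{eq:envelope} we have $|u|+|\nabla u|\lesssim R^{-2N}$ on $\Pi\cap\supp\nabla\theta$. Consequently,
$$
\Bigl|\int_\Pi(\nabla(\theta u)\cdot\nabla v-\omega^2\theta uv)\,dx\Bigr|=\Bigl|\int_\Pi\nabla\theta\cdot(u\nabla v-v\nabla u)\,dx\Bigr|\lesssim R^{-2N+\frac d2}\|v\|_{H^1(\Pi)}\,.
$$
Both $\int_\Pi(\theta u)^2\,dx$ and $\int_{\partial\Pi}(\theta u)^2\,d\Haus$ are comparable to $R^{d-2}$. The upper bounds follow from $|\theta u|\lesssim A(r-R)e^{-\kappa'z}$. For the lower bounds we note that $U(0,0)=\frac9{10}$. Hence $u\geq\frac12$ in a disc of fixed radius around the critical point near $(R,0)$, and this point lies on the graph of $g$. Since $2N-\frac d2>N$, the function $\phi:=\theta u/\|\theta u\|_{L^2(\Pi)}$ has the required properties for large $R$.
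\end{proof}

\subsection{The counterexample}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(b)]
\emph{Step 1. The domain.} Choose disjoint cubes $Q_N\subset(\frac14,\frac34)^{d-1}$, $N\geq d$. For each $N$ choose $R_N\geq\max\{N,2\Lambda\}$ and put $k_N:=R_N^N$. We take $R_N$ so large that Proposition \ref{prop:quasimode} applies, giving functions $f_N$ and $\phi_N$, and that $Q_N$ contains
$$
M_N\geq(k_N/R_N^2)^{d-1}
$$
disjoint balls of radius $2R_N/k_N$. Let $c_{N,j}$ be the centers of these balls and set
$$
F(x'):=\sum_{N\geq d}\sum_{j=1}^{M_N}k_N^{-1}f_N\bigl(k_N(x'-c_{N,j})\bigr)\,,\qquad\Omega:=\{x:\ x'\in(0,1)^{d-1},\ F(x')<x_d<1\}\,.
$$
The summands are $\Lambda$-Lipschitz and have disjoint supports, so $F$ is $\Lambda$-Lipschitz. Moreover, $|F|\leq\frac12$ and $F$ vanishes outside $[\frac14,\frac34]^{d-1}$. Thus $\Omega$ is a bounded, connected open set with Lipschitz boundary.

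Fix a constant $\sigma>0$. From now on implicit constants are independent of $N$, and we write $R,k,M$ for $R_N,k_N,M_N$. Put
$$
\mu:=\omega^2k^2\,,\qquad I:=[\mu-R^2k,\ \mu+R^2k]\,,\qquad\|v\|_k^2:=\|\nabla v\|^2+k^2\|v\|^2\,.
$$
The functions $\psi_j(x):=k^{d/2}\phi_N(k(x'-c_{N,j}),kx_d)$, $1\leq j\leq M$, extended by zero, belong to $H^1(\Omega)$ and are orthonormal in $L^2(\Omega)$. By scaling and since $R^{-N}=k^{-1}$,
$$
k/R\leq\|\psi_j\|_\partial^2\leq kR\qquad\text{and}\qquad|q_0[\psi_j,v]-\mu(\psi_j,v)|\leq\|v\|_k\quad\text{for all }v\in H^1(\Omega)\,.
$$
Together with \eqref{eq:trace} this gives, uniformly for constants $s\in[0,\sigma]$,
\begin{equation}\label{eq:robinquasi}
|q_s[\psi_j,v]-\mu(\psi_j,v)|\lesssim R^{\frac12}\|v\|_k\qquad\text{for all }v\in H^1(\Omega)\,.
\end{equation}

\emph{Step 2. Boundary mass in the window $I$.} Let $E:=\1(H_s\in I)$ and
$$
X:=\|(H_s+k^2)^{\frac12}(1-E)\psi_j\|\,.
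$$
Since $R^2\leq k$, every $\tau\notin I$ satisfies $\tau+k^2\leq|\tau-\mu|+2k^2\leq3kR^{-2}|\tau-\mu|$. We apply \eqref{eq:robinquasi} to $v:=\sgn(H_s-\mu)(1-E)\psi_j$, for which $\|v\|_k\leq X$, and get
$$
\frac{R^2}{3k}X^2\leq\bigl\||H_s-\mu|^{\frac12}(1-E)\psi_j\bigr\|^2\lesssim R^{\frac12}X\,.
$$
Thus $X\lesssim kR^{-3/2}$ and, by \eqref{eq:trace}, $\|(1-E)\psi_j\|_\partial^2\lesssim kR^{-3}$. For large $N$ it follows that $\|E\psi_j\|_\partial^2\geq k/(4R)$ for all $j$ and $s$.

The operators $H_s$ form an analytic family of type (B) with compact resolvent. So their eigenvalues $\lambda_n(s)$ and orthonormal eigenfunctions $u_n^s$ can be labeled so as to be analytic in $s$, and $\lambda_n'(s)=\|u_n^s\|_\partial^2$; see \cite[Chapter VII]{Kato}. Bessel's inequality, applied at almost every point of $\partial\Omega$, gives
$$
\sum_{\lambda_n(s)\in I}\|u_n^s\|_\partial^2\geq\sum_{j=1}^M\|E\psi_j\|_\partial^2\geq\frac{Mk}{4R}\,.
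$$

\emph{Step 3. Conclusion.} We have $D_0(\tau)=\#\{n:\lambda_n(0)<\tau\leq\lambda_n(\sigma)\}\geq0$. Therefore, as in the spectral averaging formula of Birman and Solomyak \cite{BS},
$$
\int_ID_0(\tau)\,d\tau=\int_0^\sigma\sum_{\lambda_n(s)\in I}\lambda_n'(s)\,ds\geq\frac{\sigma Mk}{4R}\,.
$$
If $0<\gamma<1$, let $\lambda$ be the right endpoint of $I$ and use \eqref{eq:AL}. If $\gamma=0$, let $\lambda\in I$ be a point where $D_0$ is at least its mean over $I$. In both cases
$$
D_\gamma(\lambda)\gtrsim|I|^{\gamma-1}\frac{Mk}R\gtrsim k^{d-1+\gamma}R^{-2d-1}=k^{d-1+\gamma-\frac{2d+1}N}\,.
$$
As $N\to\infty$ we have $k\to\infty$ and $\lambda/k^2\to\omega^2$, and the assertion follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
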